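\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\renewcommand{\k}{\mathbf k}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ff}{\mathfrak f}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title[The Koszul property and $\psi$-bundles on $\ov M_{0,n}$]{Failure of the Koszul property for the algebra of $\psi$-bundles on $\ov{M}_{0,n}$}
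\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polishchuk and Rains showed that the multigraded algebra of sections of the cotangent line bundles $L_1,\ldots,L_n$ on $\ov M_{0,n}$ is quadratic, and conjectured that it is Koszul. We prove that for every $n\ge5$, over every field, the minimal resolution of the residue field over this algebra is linear for exactly eight steps. Thus the conjecture holds only for $n\le4$. On the other hand, all proper Veronese subalgebras are Koszul, and so is the section ring of every monomial in the $L_i$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\k$ of any characteristic.

For $n\ge3$ let $L_i$ be the line bundle on $\ov M_{0,n}$ formed by the cotangent lines at the $i$th marked point. This paper is about the homological properties of
$$A_n=\bigoplus_{a\in\Z_{\ge0}^n}H^0(\ov M_{0,n},L^a),\qquad L^a:=L_1^{a_1}\ot\ldots\ot L_n^{a_n},$$
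and, for $n\ge1$, $m\ge0$, $n+m\ge3$, of the subalgebra $A_{n,m}\subset A_{n+m}$ in which only $L_1,\ldots,L_n$ are used. We write $X\lan a\ran$ for the component of multidegree $a=\sum a_ie_i$ of a $\Z^n$-graded space $X$, and $|a|=\sum a_i$ for the total degree.

The main theorem of Polishchuk and Rains \cite[Thm.\ A]{PR} presents $A_n$ by linear generators and explicit quadratic relations. In particular, for $A=A_{n,m}$ and $i\le2$ the space $\Tor_i^A(\k,\k)$ is concentrated in total degree $i$. They conjecture that this holds for all $i$, that is, that all the algebras $A_{n,m}$ are Koszul, and they note that this is true for $n=2$ \cite[Rem.\ 5.5]{PR}. We find the exact range of $i$ to which their theorem extends, and decide the conjecture for all $n$ and $m$.

\bigskip

\noindent
{\bf Theorem A}. {\it Let $A=A_{n,m}$.
\begin{enumerate}
\item[(i)] For $i\le8$ the space $\Tor_i^A(\k,\k)$ is concentrated in total degree $i$.
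\item[(ii)] If at most four coordinates of $a$ are greater than $1$, then $\Tor_i^A(\k,\k)\lan a\ran=0$ for all $i\ne|a|$.
\item[(iii)] For $|a|\ne9$, the space $\Tor_9^A(\k,\k)\lan a\ran$ is nonzero if and only if $a=2(e_{i_1}+\ldots+e_{i_5})$ with $i_1<\ldots<i_5$. For such $a$ its dimension is at least $12$.
\end{enumerate}
In particular, $A_{n,m}$ is Koszul if and only if $n\le4$.}

\bigskip

It follows that for $n\ge5$ the ideal of relations of $A_n$ has no quadratic Gr\"obner basis in any system of linear coordinates. The obstruction disappears when one passes to a Veronese subalgebra or to a single line bundle.

\bigskip

\noindent
{\bf Theorem B}. {\it
{\rm(i)} For every $d\ge2$ the $d$th Veronese subalgebra of $A_{n,m}$, taken with respect to the total degree, is Koszul.

\noindent
{\rm(ii)} For every nonzero $c\in\Z^n_{\ge0}$ the algebra $\bigoplus_{k\ge0}H^0(\ov M_{0,n},L^{kc})$ is Koszul.}

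\bigskip

For $c=(1,\ldots,1)$ the algebra in (ii) is the homogeneous coordinate ring of the moduli space $\ov M_{0,n}[\psi]\subset(\P^{n-3})^n$ of $\psi$-stable curves in its Segre embedding (see \cite[Prop.\ 5.1]{PR}). The corresponding statement for the log canonical bundle on $\ov M_{0,n}$ is due to Keel and Tevelev \cite{KT}.

The vanishing statements in Theorem A are obtained by forgetting marked points one at a time. For the nonvanishing we use the Lie superalgebra whose enveloping algebra is the quadratic dual of $A_{4,1}$. It acts by derivations on the quadratic dual of the coordinate ring of the four coordinate axes. A dimension count shows that this action has a kernel in multidegree $(2,2,2,2)$, and each nonzero element of this kernel produces a nonlinear syzygy over $A_5$. All computations are done by hand.

This argument was suggested by two results on the McCool group $P\Sigma_n$, whose Lie algebra has relations similar to \eqref{lie-rel} below. Conner and Goetz \cite{CG} showed by a computer calculation that $H^*(P\Sigma_n,\Q)$ is not Koszul for $n\ge4$, and Darn\'e, Enomoto and Satoh \cite{DES} showed that the Andreadakis equality for $P\Sigma_n$ fails from degree $7$. We do not use these results. Our count rests on a variant of the divergence cocycle of Alekseev and Torossian \cite{AT}; related trace maps for $P\Sigma_n$ are studied in \cite{ES}. The proof of Theorem B(ii) combines the vanishing technique of \cite[Sec.\ 3]{PR} with the method of Conca, Herzog, Trung and Valla \cite{CHTV} for diagonal subalgebras.

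\section{Forgetting a marked point}\label{forget-sec}

We first state what we need from \cite{PR}. For a finite set $I$, let $V_I$ be the span of the differences of the standard basis vectors in $\k^I$. By \cite[Thm.\ A]{PR}, the commutative algebra $A_n$ is generated by the spaces $A_n\lan e_i\ran=V^{(i)}=V_{[1,n]\setminus\{i\}}$, with defining relations
\begin{equation}\label{rel}
(v^{(i)}_k-v^{(i)}_j)(v^{(j)}_k-v^{(j)}_i)=(v^{(i)}_l-v^{(i)}_j)(v^{(j)}_l-v^{(j)}_i),\qquad i,j,k,l\text{ distinct}.
\end{equation}
Here $v^{(i)}_k$ are the basis vectors of $\k^{[1,n]\setminus\{i\}}$. The algebra $A_n$ is Cohen--Macaulay \cite[Thm.\ B]{PR}, and its Hilbert series is given by the formula of Lee \cite{Lee}:
\begin{equation}\label{Lee}
h_{A_n}=\frac{T_n^{\,n-3}}{\prod_{i=1}^n(1-q_i)},\qquad T_n=1+\sum_{i=1}^n\frac{q_i}{1-q_i}.
\end{equation}
For $n\ge3$, the scheme $\Spec A_n$ is the moduli space of $\psi$-prestable curves with nonzero tangent vectors at the markings, and $\Spec A_{n,m}$ is the $m$th fibre power of the universal affine curve over it \cite[Lem.\ 2.2, Sec.\ 5]{PR}.

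Here are two immediate consequences. With respect to the total degree, \eqref{Lee} becomes $(1+(n-1)q)^{n-3}/(1-q)^{2n-3}$. So if $\k$ is infinite and $\ov A_n$ is the quotient of $A_n$ by a maximal regular sequence of linear forms, then
\begin{equation}\label{socle}
\ov A_n\text{ vanishes in degrees }>n-3.
\end{equation}
Also, the inclusions $V_{[1,n]\setminus\{i\}}\subset V_{[1,n+1]\setminus\{i\}}$ respect \eqref{rel}, so they define a homomorphism $A_n\to A_{n,1}\subset A_{n+1}$. Finally, note that the bar complex in multidegree $a$ involves only components of multidegrees $\le a$. Hence
\begin{equation}\label{trunc}
\Tor_i^{A_{n,m}}(\k,\k)\lan a\ran=\Tor_i^{A_{n+m}}(\k,\k)\lan a\ran\qquad\text{for }a\in\Z^n\subset\Z^{n+m}.
\end{equation}

\begin{lemma}\label{Segre-lem}
There are bases $\phi_{i1},\phi_{i2}$ of $A_4\lan e_i\ran$, $1\le i\le 4$, in which the defining relations of $A_4$ are $\phi_{i1}\phi_{j2}=\phi_{i2}\phi_{j1}$. In particular, $A_4$ is Koszul. Moreover, there are linearly independent $g_1,g_2\in A_5\lan 2e_5\ran=S^2V^{(5)}$ such that $\phi_{i1}g_2=\phi_{i2}g_1$ in $A_5$ for $1\le i\le4$.
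\end{lemma}

\begin{proof}
The projective line with marked points $z_i$ and functions $\tau_i/(z-z_i)$ gives a dominant morphism to the integral scheme $\Spec A_n$ (see \cite[Sec.\ 2]{PR}). Thus, with $z_{ji}=z_j-z_i$, we have an embedding
$$A_n\hookrightarrow\k(z_1,\ldots,z_n,\tau_1,\ldots,\tau_n),\qquad v^{(i)}_j-v^{(i)}_k\mapsto\frac{\tau_i}{z_{ji}}-\frac{\tau_i}{z_{ki}}.$$
For $\{i,j,k,l\}=[1,4]$ we get
$$v^{(i)}_j-v^{(i)}_k=z_{kj}z_{li}\cdot\frac{\tau_i}{z_{ji}z_{ki}z_{li}},\qquad
(v^{(5)}_j-v^{(5)}_k)(v^{(5)}_i-v^{(5)}_l)=z_{kj}z_{li}\cdot\frac{\tau_5^2}{z_{15}z_{25}z_{35}z_{45}}.$$
The products $z_{kj}z_{li}$ span the space with basis $\omega_1=z_{12}z_{34}$, $\omega_2=z_{13}z_{24}$. Denote the two fractions by $\tau'_i$ and $\tau'_5$, and set $\phi_{ir}=\omega_r\tau'_i$ and $g_r=\omega_r\tau'_5$. Since $\omega_1,\omega_2,\tau'_1,\ldots,\tau'_5$ are algebraically independent, $A_4$ is the Segre ring of $\P^1\times\P^3$, and the assertions follow.
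\end{proof}

Now fix $n\ge3$ and set
$$P=A_n,\qquad B=A_{n,1},\qquad M=\bigoplus_{b\in\Z^n}A_{n+1}\lan b+e_{n+1}\ran,\qquad N=\ker(B\ot V_{[1,n]}\to M).$$
We grade the $B$-module $M$ by $b$, so that it is generated by $V^{(n+1)}=V_{[1,n]}$ in degree $0$. Let
$$R=\k[y_1,\ldots,y_n]/(y_iy_j\mid i\ne j),\qquad\deg y_i=e_i.$$
The annihilator of $y_i$ in $R$ is $\bigoplus_{j\ne i}y_jR$. Hence each $y_iR$ has a linear free resolution over $R$, and $R$ is Koszul.

\begin{lemma}\label{free-lem}
The $P$-modules $B$, $M$ and $N$ are free, and
$$B\ot_P\k=R,\qquad N\ot_P\k=\bigoplus_{i=1}^n y_iR\ot V_{[1,n]\setminus\{i\}}.$$
For every $i$, the space $\Tor_i^B(M,\k)$ is concentrated in total degree $i$.
\end{lemma}

\begin{proof}
In $B\ot_P\k$ the class $y_i$ of $v^{(i)}_k-v^{(i)}_{n+1}$ does not depend on $k\le n$. The relations \eqref{rel} with $i,j\le n$ become $y_iy_j=0$, and those with $j=n+1$ become $y_i(v^{(n+1)}_k-v^{(n+1)}_l)=0$ for $k,l\ne i$. Thus $B\ot_P\k=R$, and we have an exact sequence
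\begin{equation}\label{Mbar}
0\to\bigoplus_i y_iR\ot V_{[1,n]\setminus\{i\}}\to R\ot V_{[1,n]}\to M\ot_P\k\to0.
\end{equation}
The Hilbert series of $R$ and $M\ot_P\k$ are therefore $T_n$ and $T_n+n-2$. Taking the coefficients of $1$ and of $q_{n+1}$ in $h_{A_{n+1}}$, we find $h_B=T_nh_P$ and $h_M=(T_n+n-2)h_P$. So the minimal free covers of $B$ and $M$ over $P$ are isomorphisms. It follows that $N$ is free and that $N\ot_P\k$ is the first term of \eqref{Mbar}. By freeness, $\Tor^B_i(M,\k)=\Tor^R_i(M\ot_P\k,\k)$, and the last assertion follows from \eqref{Mbar}.
\end{proof}

\begin{definition}
A pair $(i,a)$ is a {\it nonlinear degree} of a multigraded algebra $A$ if $i\ne|a|$ and $\Tor_i^A(\k,\k)\lan a\ran\ne0$. (For our algebras this forces $i<|a|$.) We say that $(i,a)$ {\it dominates} $(i',a')$ if $a\ge a'$ coordinatewise and $i-i'=|a|-|a'|$.
\end{definition}

\begin{prop}\label{red-prop}
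Every nonlinear degree of $A_n$ dominates, after a permutation of the markings, a nonlinear degree $(i',a')$ of some $A_s$, where $5\le s\le n$ and $a'_1,\ldots,a'_s\ge2$.
\end{prop}

\begin{proof}
A surjection $A\to A'$ of connected commutative graded algebras gives the change of rings spectral sequence
$$\Tor_p^{A'}(\k,\k)\ot\Tor_q^A(A',\k)\Longrightarrow\Tor^A_{p+q}(\k,\k).$$
Apply it first to $B\to R$. Since $R$ is Koszul and $\Tor^B_q(R,\k)=\Tor^P_q(\k,\k)$ by Lemma \ref{free-lem}, every nonlinear degree of $B$ dominates one of $P=A_n$.

Next apply it to the projection $A_{n+1}\to B$ that kills $V^{(n+1)}$. The part of $\Tor^{A_{n+1}}_\bullet(B,\k)$ of $e_{n+1}$-degree $0$ is $\k$. The part of $\Tor^{A_{n+1}}_q(B,\k)$ of $e_{n+1}$-degree $1$ is $\Tor^B_{q-1}(M,\k)$ shifted by $e_{n+1}$, so it has total degree $q$ by Lemma \ref{free-lem}. Hence every nonlinear degree $(i,a)$ of $A_{n+1}$ with $a_{n+1}\le1$ dominates one of $B$, and therefore one of $A_n$.

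By symmetry we can repeat this step as long as some coordinate is at most $1$. Since $A_4$ and the polynomial ring $A_3$ have no nonlinear degrees, the process stops at some $s\ge5$.
\end{proof}

\section{The dual Lie superalgebras}\label{Lie-sec}

In this section and the next one $\k=\Q$. Parity means the parity of the total degree, and all commutators and derivations obey the Koszul sign rule.

The quadratic dual $A_{n,m}^!$ is the enveloping algebra of a Lie superalgebra $\fg_{n,m}$ generated by the odd spaces $(V^{(i)})^*$, $i\le n$. We set $\fg_n=\fg_{n,0}$. Let $x_{ik}\in(V^{(i)})^*$, for $k\in[1,n+m]\setminus\{i\}$, be the $k$th coordinate. Then the defining relations of $\fg_{n,m}$ are
\begin{equation}\label{lie-rel}
\sum_kx_{ik}=0,\qquad[x_{ik},x_{ik'}]=0,\qquad[x_{ij},x_{ji}]=0,\qquad[x_{ik},x_{jl}]=0,
\end{equation}
where $i,j,k,l$ are distinct and $k'=k$ is allowed. Indeed, $(x_{ik})_{k\ne i,j}$ is the basis dual to $(v^{(i)}_k-v^{(i)}_j)_{k\neq i,j}$. So the annihilator of \eqref{rel} in degree $e_i+e_j$ is spanned by the brackets $[x_{ik},x_{jl}]$ and by $\sum_{k\ne i,j}[x_{ik},x_{jk}]$, and this sum equals $[x_{ij},x_{ji}]$ modulo the other relations. Note that $\fg_{n,1}$ is the part of $\fg_{n+1}$ of $e_{n+1}$-degree $0$.

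Let $n\ge3$. The quadratic dual of $R$ is
$$U=\k\lan\eps_1,\ldots,\eps_n\ran/(\eps_1^2,\ldots,\eps_n^2),\qquad h_U(q)=1/T_n(-q).$$
It is the enveloping algebra of the Lie superalgebra $\ff\subset U$ generated by the $\eps_i$, and it has a basis of words in which adjacent letters are distinct. For distinct $i,k\le n$ define an odd derivation $D_{ik}$ of $U$ by
$$D_{ik}(\eps_k)=-[\eps_i,\eps_k],\qquad D_{ik}(\eps_j)=0\ \text{ for }j\ne k.$$

\begin{lemma}\label{rho-lem}
There is a homomorphism $\rho:\fg_{n,1}\to\Der(U)$ with $\rho(x_{ik})=D_{ik}$ for $k\le n$ and $\rho(x_{i,n+1})=\ad\eps_i$. The assignment $\eps_i\mapsto x_{i,n+1}$ gives an exact sequence
\begin{equation}\label{lie-seq}
0\to\ff\to\fg_{n,1}\to\fg_n\to0,
\end{equation}
in which $[x,u]=\rho(x)u$ for $x\in\fg_{n,1}$, $u\in\ff$. Furthermore, $\ff\cap\ker\rho=0$.
\end{lemma}

\begin{proof}
We check \eqref{lie-rel}. The first relation is clear. The second follows from $D_{ik}\eps_i=0$ and $(\ad\eps_i)^2=0$. The third holds because $D_{ij}$ and $D_{ji}$ both kill $[\eps_i,\eps_j]$. The fourth is clear for $k,l\le n$, and for $l=n+1$ it follows from $[D_{ik},\ad\eps_j]=\ad(D_{ik}\eps_j)=0$.

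The composition $\ff\to\fg_{n,1}\to\Der(U)$ is the adjoint action, and it is injective. Indeed, let a word $w$ occur in a homogeneous $u\in\ff$, and choose $\eps_i$ different from the first and the last letter of $w$. Then $\eps_iw$ occurs in $\eps_iu$ and not in $u\eps_i$. Thus $\ff$ embeds in $\fg_{n,1}$ and meets $\ker\rho$ trivially.

By \eqref{lie-rel}, for $k\le n$ we have $[x_{ik},\eps_j]=0$ if $j\ne k$. Taking the bracket of $\sum_lx_{il}=0$ with $\eps_k$, we then get $[x_{ik},\eps_k]=-[\eps_i,\eps_k]$. So $\ff$ is an ideal on which $\fg_{n,1}$ acts by $\rho$. Setting $x_{i,n+1}=0$ in \eqref{lie-rel} gives the presentation of $\fg_n$.
\end{proof}

The augmentation ideal of $U$ is $U_+=\bigoplus_j\eps_jU$. Let $\pi_j:U_+\to U$ be the projection onto the span of the words beginning with $\eps_j$. It is a map of right $U$-modules. The commutator of a derivation of positive degree with such a map is again a map of right $U$-modules, so evaluating on the generators we find
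\begin{equation}\label{D-pi}
[D_{ik},\pi_k]=-\eps_i\pi_k,\qquad[D_{ik},\pi_i]=\eps_i\pi_k,\qquad[D_{ik},\pi_j]=0\ \text{ for }j\ne i,k.
\end{equation}

\begin{lemma}\label{commute-lem}
Every element of $\ker\rho\subset\fg_{n,1}$ commutes with $(V^{(n+1)})^*$ in $\fg_{n+1}$.
\end{lemma}

\begin{proof}
Put $\xi_j=x_{n+1,j}$, and let $i,k\le n$ be distinct. By \eqref{lie-rel} we have $[\eps_j,\xi_j]=0$ for all $j$, and $[x_{ik},\xi_j]=0$ for $j\ne i,k$. Using first $\sum_lx_{il}=0$ and then $\sum_j\xi_j=0$, we obtain
\begin{equation}\label{x-xi}
[x_{ik},\xi_k]=-[\eps_i,\xi_k],\qquad[x_{ik},\xi_i]=[\eps_i,\xi_k],\qquad[x_{ik},\xi_j]=0\ \text{ for }j\ne i,k.
\end{equation}
Let $H$ be the space of maps of right $U$-modules $U_+\to U$. Then $x\in\fg_{n,1}$ acts on $H$ by the commutator with $\rho(x)$. As a left $U$-module, $H=\bigoplus_jU\pi_j$, with $U\pi_j\simeq U/U\eps_j$. So there is a well defined linear map
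$$\Phi:H\to\fg_{n+1},\qquad\Phi(u\pi_j)=\ad(u)\xi_j.$$
By \eqref{D-pi}, \eqref{x-xi} and the Leibniz rule, $\Phi([D_{ik},h])=[x_{ik},\Phi(h)]$ for all $h\in H$. The elements $x_{ik}$ with $k\le n$ generate $\fg_{n,1}$, so $\Phi([\rho(x),h])=[x,\Phi(h)]$ for all $x\in\fg_{n,1}$. It remains to take $h=\pi_j$.
\end{proof}

Next we constrain the image of $\rho$. Let $C=U/[U,U]$, and let $\tr:U\to C$ be the projection. For $u=(u_1,\ldots,u_n)\in\ff\lan a\ran^n$ define a derivation $D_u$ of $U$ and, following the pattern of \cite{AT}, the {\it divergence} of $u$ by
$$D_u(\eps_j)=[u_j,\eps_j],\qquad\dv(u)=\sum_j\tr(\pi_ju_j)\in C\lan a\ran.$$
Note that $\dv(u)$ depends on $u$ and not only on $D_u$.

\begin{lemma}\label{div-lem}
Every element of $\rho(\fg_{n,1}\lan a\ran)$ is of the form $D_u$ with $u\in\ff\lan a\ran^n$ and $\dv(u)=0$.
\end{lemma}

\begin{proof}
The derivation $D=-D_{ik}$ is given by the tuple with $\eps_i$ in the $k$th place and zeros elsewhere, and this tuple has zero divergence. So it suffices to show that the stated property is preserved by taking the commutator with $D$. The Jacobi identity gives $[D,D_u]=D_{u'}$, where
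$$u'_k=Du_k+[\eps_i,u_i-u_k],\qquad u'_j=Du_j\ \text{ for }j\ne k.$$
Set $y=\pi_k(u_i-u_k)$. By \eqref{D-pi} we have $\sum_j\pi_jDu_j=D(\sum_j\pi_ju_j)+\eps_iy$, while $\pi_k[\eps_i,u_i-u_k]=-(-1)^{|a|}y\eps_i$. Therefore
$$\sum_j\pi_ju'_j=D\Big(\sum_j\pi_ju_j\Big)+[\eps_i,y].$$
Since $D$ preserves $[U,U]$, the equality $\dv(u)=0$ implies $\dv(u')=0$.
\end{proof}

\section{Divergence in multidegree $(2,2,2,2)$}\label{count-sec}

In this section $n=4$, $\alpha=(2,2,2,2)$ and $\gamma=(2,2,2,0)$. We denote by $W\mapsto W^*$ the antipode of $U$. It reverses words up to sign and acts on $\ff$ by $-1$.

\begin{lemma}\label{dim-lem}
One has $\dim U\lan\gamma\ran=30$, $\dim\ff\lan\gamma\ran=5$, $\dim\ff\lan\alpha\ran=90$ and $\dim\fg_{4,1}\lan\alpha\ran=180$.
\end{lemma}

\begin{proof}
Modulo the cubes of the $q_i$ we have $h_U=(1-\sum_i(q_i-q_i^2))^{-1}$. So the coefficients of $q_1^2\cdots q_r^2$ in $h_U$ and in $\log h_U$ are, respectively,
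$$\sum_{j=0}^r(-1)^j\binom rj\frac{(2r-j)!}{2^{r-j}}\qquad\text{and}\qquad\sum_{j=0}^r(-1)^j\binom rj\frac{(2r-j-1)!}{2^{r-j}}.$$
For $r=3$ the first sum is $90-90+36-6=30$ and the second is $15-18+9-2=4$. For $r=4$ the second is $315-360+180-48+6=93$. By the PBW theorem, $\dim\ff\lan e_1+\ldots+e_r\ran=(r-1)!$, and the second sum equals
$$\dim\ff\lan 2e_1+\ldots+2e_r\ran+(-1)^r(r-1)!/2.$$
This gives the values $5$ and $90$. Since $A_4$ is Koszul, $h_{A_4^!}(q)=1/h_{A_4}(-q)=h_U\cdot\prod_i(1+q_i)$. Hence $\dim\fg_4\lan\alpha\ran=90$ by the PBW theorem, and the last value follows from \eqref{lie-seq}.
\end{proof}

\begin{lemma}\label{surj-lem}
One has $\dim C\lan\alpha\ran=96$, and the map $\dv:\ff\lan\alpha\ran^4\to C\lan\alpha\ran$ is surjective.
\end{lemma}

\begin{proof}
{\it Step 1: cyclic words.} For a word $w$ of multidegree $\alpha$ put $(w)=(-1)^{\operatorname{inv}(w)}\tr(w)$, where $\operatorname{inv}(w)$ is the number of strict inversions in its sequence of indices. Moving the first letter to the end changes the sign of $\tr(w)$ and preserves the parity of $\operatorname{inv}(w)$. So a rotation by $r$ places multiplies $(w)$ by $(-1)^r$. Also, $(w)=0$ if two equal letters are cyclically adjacent. These are all the relations in $C\lan\alpha\ran$.

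For each ordering $a,b,c,d$ of the four letters $\eps_i$ set
\begin{gather*}
w_1(abcd)=(abacbdcd),\qquad w_2(abcd)=(abacdbcd),\\
w_3(abcd)=(abacdbdc),\qquad w_4(abcd)=(ababcdcd),\\
w_5(abcd)=(abcadbcd),\qquad w_6(abcd)=(abcadcbd),\qquad w_7(abcd)=(abcdabcd).
\end{gather*}
Every word without cyclically adjacent equal letters is a rotation of one of these. Indeed, if two equal letters are at cyclic distance $2$, we can start with $aba$ and continue with one of $cbdcd$, $cdbcd$, $cdbdc$, $bcdcd$, $cdcbd$, $cdcdb$. The last two choices give rotations of words of types $w_1$ and $w_4$. If the smallest cyclic distance between equal letters is $3$, we get $w_5$ or $w_6$. Otherwise we get $w_7$.

The seven types are distinguished by their four cyclic distances. The identifications by rotation within a type are generated by
\begin{equation}\label{sym}
\begin{gathered}
w_3(abcd)=w_3(dbca),\qquad w_4(abcd)=w_4(cdab),\qquad w_5(abcd)=w_5(dbca),\\
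w_6(abcd)=w_6(cadb),\qquad w_7(abcd)=-w_7(bcda).
\end{gathered}
\end{equation}
No word is fixed by an odd rotation, so $\dim C\lan\alpha\ran=24+24+12+12+12+6+6=96$.

\medskip

{\it Step 2: relations in the cokernel.} For a letter $x$, let $\pi'_x$ be the projection onto the span of the words {\it ending} with $x$. Applying the antipode, we see that it is enough to show that the elements $\tr(\pi'_xu)$, for all $x$ and all $u\in\ff\lan\alpha\ran$, span $C\lan\alpha\ran$. From now on we work modulo their span.

A multilinear expression in eight even letters gives one in eight odd letters, if we multiply each word by the sign of the corresponding permutation. This operation takes Lie elements to Lie elements. Now identify the letters in pairs, fixing an order in each pair. In the notation $(w)$, the only signs that remain are a factor $-1$ for each pair occurring in the reverse order.

Take $u=\ad(X)[x,\ad(Y)x']$, where $X,Y$ are words not involving $x$, and $x'$ is the second copy of $x$. For even letters, the part of $u$ ending with $x$ or $x'$ is
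$$XxYx'-X\cdot(\ad(Y)x')\cdot x.$$
Let $x,y,z,t$ be distinct letters. For $Y=yz$ and $Y=yzt$ we obtain
\begin{equation}\label{R1}
(Xxyzx)+(Xxzyx)=(Xyxzx)+(Xzxyx),
\end{equation}
\begin{equation}\label{R2}
\begin{split}
&(Xxyztx)-(Xxtzyx)+(Xyxtzx)+(Xzxtyx)+(Xtxzyx)\\
&\qquad-(Xyzxtx)-(Xytxzx)-(Xztxyx)=0.
\end{split}
\end{equation}
Taking $t$ to be the second copy of $y$ instead, we obtain
\begin{equation}\label{R3}
2(Xxyzyx)+(Xyxyzx)-(Xyxzyx)-(Xyzxyx)+(Xzyxyx)=0.
\end{equation}

\medskip

{\it Step 3: solving the relations.} Apply \eqref{R1} with $(X;x,y,z)=(abac;d,b,c)$, then \eqref{R1} with $(daba;c,d,b)$, and then \eqref{R3} with $(aba;d,c,b)$. After rotating the words, we get
\begin{gather*}
w_2(abcd)-w_1(cdba)=w_1(abcd),\\
w_2(abcd)+w_1(abcd)=w_3(abdc)+w_4(abcd),\\
2w_3(abdc)-w_1(cdba)-w_2(abcd)-w_1(abcd)+w_4(abcd)=0.
\end{gather*}
Hence $w_3(abdc)=w_1(cdba)$ and $w_4(abcd)=2w_1(abcd)$. By \eqref{sym}, $w_1$ is then invariant under $abcd\mapsto dbca$ and $abcd\mapsto cdab$. So $w_1(abcd)$ depends only on the partition $ad|bc$ of the letters into two pairs; denote it by $p(ad|bc)$. We have
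$$w_1(abcd)=w_3(abcd)=p(ad|bc),\quad w_2(abcd)=p(ad|bc)+p(ac|bd),\quad w_4(abcd)=2p(ad|bc).$$
Next, \eqref{R1} with $(X;x,y,z)=(abca;d,b,c)$ gives
$$w_5(abcd)+w_6(abcd)=-w_2(dcab)-w_1(dbac)=-p(ab|cd)-p(ac|bd)-p(ad|bc).$$
The right-hand side is symmetric. By \eqref{sym}, both $w_5$ and $w_6$ are therefore invariant under $abcd\mapsto dbca$ and $abcd\mapsto cadb$, so they too depend only on $ad|bc$.

Now we use \eqref{R2} with $X=abc$ and $x=d$. For $yzt=acb$ it reads
$$w_5(cdab)-w_2(adbc)+w_5(abcd)-w_1(bcda)+w_1(dbac)+w_2(dcab)=0,$$
that is, $2w_5(abcd)=p(ab|cd)-p(ad|bc)$. The left-hand side is symmetric in $b$ and $c$, so all three partitions give the same value $p$. Thus
$$w_1=w_3=p,\qquad w_2=w_4=2p,\qquad w_5=0,\qquad w_6=-3p.$$
For $yzt=bac$ the relation reads
$$-w_5(bcda)-w_2(cdab)-w_1(bcda)+w_6(abcd)+w_3(dcab)+w_4(dabc)+w_1(dbac)=0,$$
that is, $-2p=0$. Hence $w_1=\ldots=w_6=0$. Finally, for $yzt=abc$ the first term of \eqref{R2} is $w_7(abcd)$ and no other term has type $w_7$. So $w_7=0$.
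\end{proof}

\begin{lemma}\label{null-lem}
The subspace $Z_0=\bigoplus_{j=1}^4[\eps_j,\ff\lan\alpha-e_j\ran]\subset\ff\lan\alpha\ran^4$ satisfies $\dim Z_0\ge100$ and $\dim\dv(Z_0)\le10$.
\end{lemma}

\begin{proof}
Put $\eps=\eps_4$. The space $\ff\lan\alpha-e_4\ran$ consists of the elements
$$\ad(W)\eps=\sum(-1)^{|W_{(2)}|}W_{(1)}\,\eps\,W_{(2)}^*,\qquad W\in U\lan\gamma\ran,$$
where $\sum W_{(1)}\ot W_{(2)}$ is the coproduct of $W$. Suppose that $[\eps,\ad(W)\eps]=0$. Looking at the words $\eps X\eps Y$ with $X$ and $Y$ nonempty, we see that $W$ is primitive, so $W\in\ff\lan\gamma\ran$. By symmetry, each summand of $Z_0$ has dimension at least $30-5=25$.

For $y\in\ff\lan\alpha-e_j\ran$ we have $\tr(\pi_j[\eps_j,y])=\tr(\eps_jy)$, because a word that both begins and ends with $\eps_j$ has zero trace. The form $(y,z)\mapsto\tr(yz)$ on $\ff$ is invariant and supersymmetric, so we can move brackets in $\tr(\eps_jy)$ until one of the arguments is $\eps$. Hence $\dv(Z_0)$ lies in the image of
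$$\lambda:U\lan\gamma\ran\to C\lan\alpha\ran,\qquad\lambda(W)=\tr(\eps\cdot\ad(W)\eps).$$
Since $W$ is even and $\eps$ is odd, the same two properties give
$$\lambda(W)=\tr\big((\ad(W^*)\eps)\cdot\eps\big)=-\lambda(W^*).$$
None of the $30$ basis words of $U\lan\gamma\ran$ is a palindrome, as its two middle letters differ. So the antipode has a $15$-dimensional space of invariants, on which $\lambda$ vanishes. For $W\in\ff\lan\gamma\ran$ we have $W^*=-W$ and $\lambda(W)=\tr(\eps W\eps)=0$. Thus $\lambda$ has rank at most $30-15-5=10$.
\end{proof}

\begin{prop}\label{ker-prop}
The kernel $K$ of $\rho$ on $\fg_{4,1}\lan\alpha\ran$ has dimension at least $6$.
\end{prop}

\begin{proof}
Let $Z\subset\ff\lan\alpha\ran^4$ be the kernel of $\dv$. By Lemmas \ref{dim-lem} and \ref{surj-lem}, $\dim Z=360-96=264$. By Lemma \ref{null-lem}, $\dim(Z\cap Z_0)\ge90$. For $u\in Z_0$ we have $D_u=0$, since $(\ad\eps_j)^2=0$. Lemma \ref{div-lem} now gives $\dim\rho(\fg_{4,1}\lan\alpha\ran)\le264-90=174$, whereas $\dim\fg_{4,1}\lan\alpha\ran=180$.
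\end{proof}

\section{Proof of Theorem A}

We begin with the vanishing statements, for which $\k$ is arbitrary.

\begin{proof}[Proof of (i), (ii) and the ``only if'' part of (iii)]
We can assume that $\k$ is infinite and, by \eqref{trunc}, that $m=0$. Part (ii) is immediate from Proposition \ref{red-prop}.

Suppose that $(i,a)$ is a nonlinear degree of some $A_n$, with $i$ as small as possible over all $n$. By minimality, the pair provided by Proposition \ref{red-prop} is $(i,a)$ itself. So $(i,a)$ is a nonlinear degree of $A_s$, where $s\ge5$ is the size of the support of $a$, and all nonzero coordinates of $a$ are at least $2$.

Passing to the quotient by a regular linear form divides the Poincar\'e series $\sum\dim\Tor_p(\k,\k)_j\,z^pt^j$ by $1+zt$ (see \cite[Sec.\ 3.3]{Av}). Hence, in the minimal resolution $F_\bullet$ of $\k$ over $\ov A_s$, the module $F_{i-1}$ is generated in degree $i-1$, while $F_i$ has a generator of degree $|a|$. This generator has a nonzero image in $F_{i-1}$, so \eqref{socle} gives
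$$2s\le|a|\le(i-1)+(s-3).$$
Thus $i\ge s+4\ge9$, which proves (i). The argument now applies to every nonlinear degree with $i=9$, and gives $s=5$ and $|a|=10$. So the nonzero coordinates of $a$ all equal $2$.
\end{proof}

Put $\beta=(2,2,2,2,2)$. By what we have just proved, the only possible nonlinear degree $(i,a)$ of $A_{5,m}$ with $a\le\beta$ is $(9,\beta)$.

\begin{prop}\label{A5-prop}
For $\k=\Q$ one has $\dim\Tor_9^{A_5}(\k,\k)\lan\beta\ran\ge12$.
\end{prop}

\begin{proof}
Write $A=A_5$, and let $A_{(j)}$ be its component of total degree $j$. Consider the Koszul complex of left $A^!$-modules
$$\mathcal K_j=A^!\ot A_{(j)}^*,\qquad d(u\ot\ell)=\sum_\nu u\eta_\nu\ot\ell(\phi_\nu\cdot{-}),$$
where $(\phi_\nu)$ and $(\eta_\nu)$ are dual bases of $A_{(1)}$ and $A_{(1)}^*$. It is exact at $\mathcal K_1$, since $A_{(2)}^*$ is the space of defining relations of $A^!$. Its graded dual is the linear strand of the minimal resolution of $\k$ over $A$ (see \cite[Ch.\ 2, Sec.\ 3]{PP}). In multidegree $\beta$ this resolution is exact, and its quotient by the linear strand is $\Tor_9^A(\k,\k)\lan\beta\ran$, placed in homological degree $9$. So this space is isomorphic to the $8$th homology of the linear strand in multidegree $\beta$. As $|\beta|=10$, we get
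$$\Tor_9^A(\k,\k)\lan\beta\ran\simeq H_2(\mathcal K)\lan\beta\ran^*.$$

{\it Construction of cycles.} Let $\kappa\in K$, with $K$ as in Proposition \ref{ker-prop}, and let $\xi\in(V^{(5)})^*$. In $A^!$ we have $\xi^2=0$, and $\kappa\xi=\xi\kappa$ by Lemma \ref{commute-lem}. Choose $\tilde\kappa\in\mathcal K_1\lan\alpha\ran$ with $d\tilde\kappa=\kappa$. Then $\kappa\ot\xi-\xi\tilde\kappa\in\mathcal K_1$ is a cycle, so it equals $d\zeta$ for some $\zeta\in\mathcal K_2\lan\alpha+e_5\ran$. Let $\operatorname{ev}_\xi\in A_{(2)}^*$ be the evaluation at $\xi$ on $A\lan2e_5\ran=S^2V^{(5)}$, extended by zero to the other multidegrees. Then $d(1\ot\operatorname{ev}_\xi)=\xi\ot\xi$. The element
$$c(\kappa,\xi)=\kappa\ot\operatorname{ev}_\xi-\xi\zeta\in\mathcal K_2\lan\beta\ran$$
is a cycle, because $dc(\kappa,\xi)=\kappa\xi\ot\xi-\xi\kappa\ot\xi+\xi^2\tilde\kappa=0$.

\medskip

{\it A map vanishing on boundaries.} Let $\eta_{ir}\in\fg_4$ be the generators dual to the $\phi_{ir}$ of Lemma \ref{Segre-lem}. For all $i,j$ and every symmetric $2\times2$ matrix $(m_{rs})$ we have
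\begin{equation}\label{eta-rel}
\sum_{r,s}m_{rs}[\eta_{ir},\eta_{js}]=0.
\end{equation}
Write $\fg_4=\fg^+\oplus\fg^0$, where $\fg^+$ and $\fg^0$ are the subalgebras of positive and of zero $e_1$-degree. Let $E=A_4^!/A_4^!\fg^0$, with generator $\mathbf 1$. By the PBW theorem, $E$ is freely generated by $\mathbf 1$ over the enveloping algebra of $\fg^+$. We view $E$ as an $A^!$-module via the map $A^!\to A_4^!$ dual to $A_4\to A$. This map kills $(V^{(5)})^*$, and on $\fg_{4,1}$ it is the projection in \eqref{lie-seq}. Define a map of $A^!$-modules
$$\Theta:\mathcal K_2\to E,\qquad\Theta(u\ot\ell)=u\cdot\big(\ell(g_1)\eta_{11}+\ell(g_2)\eta_{12}\big)\mathbf 1.$$
For $\ell\in A_{(3)}^*$ we have
$$\Theta d(1\ot\ell)=\sum_{i=1}^4\sum_{r,s}\ell(\phi_{ir}g_s)\,\eta_{ir}\eta_{1s}\mathbf 1.$$
For each $i$ the matrix $(\ell(\phi_{ir}g_s))_{r,s}$ is symmetric, by Lemma \ref{Segre-lem}. So the term with $i=1$ vanishes by \eqref{eta-rel}. For $i\ne1$ we have $\eta_{ir}\mathbf 1=0$, hence $\eta_{ir}\eta_{1s}\mathbf 1=[\eta_{ir},\eta_{1s}]\mathbf 1$, and the term again vanishes by \eqref{eta-rel}. Thus $\Theta$ descends to $H_2(\mathcal K)$.

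Since $\xi$ acts on $E$ by zero,
$$\Theta(c(\kappa,\xi))=\ov\kappa\,\big(g_1(\xi)\eta_{11}+g_2(\xi)\eta_{12}\big)\mathbf 1,$$
where $\ov\kappa\in\fg^+\lan\alpha\ran$ is the image of $\kappa$. The map $\kappa\mapsto\ov\kappa$ is injective by Lemma \ref{rho-lem}. The vectors $(g_1(\xi),g_2(\xi))$ span $\Q^2$, since $g_1$ and $g_2$ are linearly independent. By the PBW theorem for $\fg^+$, the elements $\Theta(c(\kappa,\xi))$ therefore span a space of dimension $2\dim K\ge12$.
\end{proof}

\begin{proof}[End of the proof of Theorem A]
By symmetry and \eqref{trunc}, it remains to show that
$$d_m:=\dim\Tor_9^{A_{5,m}}(\k,\k)\lan\beta\ran\ge12\qquad\text{for all }m\ge0.$$
First let $\k=\Q$. Then $d_0\ge12$ by Proposition \ref{A5-prop}. The Euler characteristic of $\Tor^A_\bullet(\k,\k)$ is $1/h_A$, and its part with $i=|a|$ is dual to $A^!$. Therefore
$$h_{A_{5,m}^!}(q)\equiv h_{A_{5,m}}(-q)^{-1}+d_mq^\beta$$
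modulo the monomials not dividing $q^\beta$. We have $h_{A_{5,1}}=T_5h_{A_5}$, and \eqref{lie-seq} gives $h_{A_{5,1}^!}(q)=T_5(-q)^{-1}h_{A_5^!}(q)$. It follows that $d_1=d_0$. For $m\ge1$, the diagonal and a projection of the $m$th fibre power of the universal curve make $A_{5,1}$ a graded algebra retract of $A_{5,m}$. Hence $d_m\ge d_1$.

The presentation \eqref{rel} defines a multigraded ring over $\Z$. Its components are finitely generated abelian groups, and they are free because \eqref{Lee} holds over every field. So the bar complex of $A_{5,m}$ in multidegree $\beta$ is obtained by base change from a finite complex of free abelian groups of finite rank. Consequently, the value of $d_m$ over any field is at least its value over $\Q$.
\end{proof}

\section{Veronese subalgebras and section rings}

The field $\k$ is again arbitrary; extending it, we assume that it is infinite. Both parts of Theorem B follow from bounds on the syzygies of $A_n$ over the polynomial ring $S=S^\bullet(V^{(1)}\oplus\ldots\oplus V^{(n)})$.

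\begin{prop}\label{syz-prop}
If $\Tor_i^S(A_n,\k)\lan a\ran\ne0$, then $|a|\le2i$, and $a_j\le i$ for all $j$.
\end{prop}

\begin{proof}
We prove the first bound by induction, the case of $A_3$ being trivial. Assume it for $P=A_n$, and use the notation of Lemma \ref{free-lem}. Let $S'=S[y_1,\ldots,y_n]$ be the polynomial ring on the generators of $B$, where we choose linear lifts of the $y_i$. For a $B$-module $X$ that is free over $P$, the change of rings $S'\to P[y_1,\ldots,y_n]$ gives a spectral sequence
$$\Tor_p^{\k[y_1,\ldots,y_n]}(X\ot_P\k,\k)\ot\Tor_q^S(P,\k)\Longrightarrow\Tor^{S'}_{p+q}(X,\k).$$
For $X=B$ the first factor lies in degrees $\le2p$, since $R$ has quadratic monomial relations. For $X=N$ it lies in degree $p+1$, since $y_jR\simeq\k[y_j](-e_j)$. So $\Tor_i^{S'}(B,\k)$ lies in degrees $\le2i$, and $\Tor_i^{S'}(N,\k)$ lies in degrees $\le2i+1$.

Now consider the Koszul complex computing the syzygies of $A_{n+1}$, in multidegree $a$. If $a_{n+1}=0$, its $i$th homology is $\Tor_i^{S'}(B,\k)\lan a\ran$. If $a_{n+1}=1$, it is the cone of the map between the Koszul complexes of $B\ot V_{[1,n]}$ and $M$ over $S'$, so its $i$th homology is $\Tor_{i-1}^{S'}(N,\k)\lan a-e_{n+1}\ran$. In both cases nonvanishing implies $|a|\le2i$. By symmetry, we are left with the case where all $a_j\ge2$. By \eqref{socle}, the Castelnuovo--Mumford regularity of $A_{n+1}$ is at most $n-2$. So $2n+2\le|a|\le i+n-2$, and again $|a|\le2i$.

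For the second bound we can take $j=1$. Let $\VV=\ker(V^{(1)}\ot\OO\to L_1)$. We claim that
\begin{equation}\label{wedge-van}
H^{>0}\big(\ov M_{0,n},{\textstyle\bigwedge^r}\VV\ot L^b\big)=0\qquad\text{for all }r\ge0,\ b\in\Z^n_{\ge0}.
\end{equation}
For $r\le1$ this is proved in \cite[Sec.\ 3]{PR}, and the same induction on $n$ works in general. The case $n=3$ is trivial. By \cite[Cor.\ 3.4]{PR}, which is based on an idea of Lee and Qu \cite{LQ}, it is enough to treat those $b$ for which $b_k=0$ for some $k>2$. So assume that $b_n=0$. Let $f:\ov M_{0,n}\to\ov M_{0,n-1}$ forget the last point, and let $\delta_{1n}$ be the boundary divisor where the points $1$ and $n$ collide. The exact sequence $0\to f^*\VV\to\VV\to\OO(-\delta_{1n})\to0$ of \cite[Lem.\ 3.1]{KT} induces
$$0\to f^*{\textstyle\bigwedge^r}\VV\to{\textstyle\bigwedge^r}\VV\to\big(f^*{\textstyle\bigwedge^{r-1}}\VV\big)(-\delta_{1n})\to0.$$
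By \cite[Lem.\ 3.5]{PR}, both $Rf_*L^b$ and $Rf_*(L^b(-\delta_{1n}))$ are iterated extensions of line bundles $L^{b'}$ with $b'\ge0$. Now \eqref{wedge-van} follows from the projection formula and the induction hypothesis.

For $a_1>q$, twist the exact sequence
$$0\to{\textstyle\bigwedge^{q+1}}\VV\to{\textstyle\bigwedge^{q+1}}V^{(1)}\ot\OO\to{\textstyle\bigwedge^q}\VV\ot L_1\to0$$
by $L^{a-(q+1)e_1}$. The global sections of the last term are the Koszul $q$-cycles of $A_n$ over $S^\bullet V^{(1)}$ in multidegree $a$, and \eqref{wedge-van} shows that they are all boundaries. So $\Tor_q^{S^\bullet V^{(1)}}(A_n,\k)$ has $e_1$-degree $q$. Taking Koszul homology with respect to the remaining variables does not change the $e_1$-degree and does not decrease the homological degree. Hence $a_1\le i$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(i) Let $b_{ij}=\dim\Tor_i^S(A_n,\k)_j$. Serre's inequality (see \cite[Sec.\ 3.3]{Av}) bounds the Poincar\'e series $\sum\dim\Tor_i^{A_n}(\k,\k)_j\,z^it^j$ coefficientwise by
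$$(1+zt)^{n(n-2)}\Big(1-\sum_{i\ge1,\,j}b_{ij}z^{i+1}t^j\Big)^{-1}.$$
By Proposition \ref{syz-prop}, it follows that for $i\ge1$ the space $\Tor_i^{A_n}(\k,\k)$ lies in degrees $\le2(i-1)+1$. By \eqref{trunc}, the same holds for $A_{n,m}$. In other words, the rate of $A_{n,m}$ is at most $2$. It remains to apply Backelin's theorem \cite{Ba}: the $d$th Veronese subalgebra of an algebra of rate at most $d$ is Koszul.

\medskip

\noindent
(ii) We can assume that the support of $c$ is $[1,s]$. Replace $A_n$ by $A=A_{s,n-s}$, and $S$ by the polynomial ring on $V^{(1)},\ldots,V^{(s)}$. Proposition \ref{syz-prop} remains valid, since this does not change the Koszul complex in multidegrees $a\in\Z^s$. For a $\Z^s$-graded module $X$ put $X_\Delta=\bigoplus_kX\lan kc\ran$. We have to show that $A_\Delta$ is Koszul. The algebra $S_\Delta$ is a Segre product of Veronese subalgebras of polynomial rings, so it is Koszul \cite[Ch.\ 3, Sec.\ 2]{PP}. It is therefore enough to show that its quotient $A_\Delta$ has a linear resolution over $S_\Delta$ \cite[Ch.\ 2, Sec.\ 5]{PP}.

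We argue as in \cite{CHTV}. Let $t_i(X)$ be the top degree of $\Tor_i^{S_\Delta}(X,\k)$. For any resolution $\ldots\to X_1\to X_0$ of $X$ by graded $S_\Delta$-modules,
\begin{equation}\label{ti}
t_i(X)\le\max_{0\le p\le i}t_{i-p}(X_p).
\end{equation}
For $b\in\Z^s_{\ge0}$ put $\nu(b)=\max_j\lceil b_j/c_j\rceil$. We claim that $t_i(S(-b)_\Delta)\le i+\nu(b)$. Indeed, $S(-b)_\Delta$ does not change if we replace $S(-b)$ by its part in multidegrees $\ge\nu(b)c$. Up to a shift, this part is a tensor product of powers of the augmentation ideals of the rings $S^\bullet V^{(j)}$. So it has a resolution whose $p$th term is a sum of modules $S(-\nu(b)c-b')$ with $b'\ge0$ and $|b'|=p$. The term with $p=0$ gives a free $S_\Delta$-module generated in degree $\nu(b)$, and for all $p$ we have $\nu(\nu(b)c+b')\le\nu(b)+p$. The claim follows from \eqref{ti} by induction on $i$.

By Proposition \ref{syz-prop}, the $p$th term of the minimal resolution of $A$ over $S$ is a sum of modules $S(-b)$ with $\nu(b)\le p$. Applying \eqref{ti} once more, we get $t_i(A_\Delta)\le i$, as required.
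\end{proof}

\end{document}
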